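# The finite-size phase transition for random walks in random nonnegative potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simple random walk with drift in an i.i.d. nonnegative potential on $\mathbb Z^d$, $d\ge2$, in the quenched and in the annealed setting. We determine the logarithm of the partition function to leading order, uniformly along each ray from zero drift to just beyond the critical drift. At time $n$ the walk becomes ballistic strictly below the critical drift, and we locate this point sharply on the Lifshitz scale of the potential. We prove laws of large numbers on both sides of it, and we obtain exact logarithmic asymptotics for slowdown at the critical drift.

## 1. Introduction

Let $(S(n))_{n\ge0}$ be simple random walk on $\mathbb Z^d$, $d\ge2$, started at the origin, with law $P$ and expectation $E$. Under $\mathbb P$, let $(V_x)_{x\in\mathbb Z^d}$ be i.i.d., not almost surely constant, and such that $\operatorname{ess\,inf}V_x=0$. We work under one of the following assumptions.

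Qu) $\mathbb E V_x^d<\infty$.

An) $V_x$ takes values in $[0,\infty]$. In particular, hard obstacles are allowed.

Put $\Psi(n)=\sum_{m=1}^nV_{S(m)}$. For a drift $h\in\mathbb R^d$, the path measure $Q^h_n$ is given by
$$
\frac{dQ_n^h}{dP}=\frac{e^{h\cdot S(n)-\Psi(n)}}{Z_n^h}\quad\text{(quenched)},\qquad
\frac{dQ_n^h}{dP}=\frac{\mathbb E\,e^{h\cdot S(n)-\Psi(n)}}{Z_n^h}\quad\text{(annealed)},
$$
where $Z_n^h$ is the respective normalization. Most arguments apply to both settings, so we use one notation for both.

Flury [Fl], building on Zerner [Ze] and on Sznitman's theory for Brownian motion [Sz2], proved that this model has a phase transition. There is a convex body of drifts on which $\log Z_n^h=o(n)$. The walk is sub-ballistic for drifts in its interior and ballistic for drifts outside it. Flury also proposed $n(\log n)^{-2/d}$ and $n^{d/(d+2)}$ as the quenched and annealed orders of $\log Z_n^h$ in the interior, as in Sznitman's model.

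Much has been added since.

- Mourrat [Mo] weakened the moment assumption.
- In the annealed setting, Ioffe and Velenik proved laws of large numbers and central limit theorems, first for supercritical drifts [IV1] and then for critical ones [IV3].
- Linear bounds on crossing times, which underlie the first-order nature of the transition, are due to Sznitman [Sz1] for quenched Brownian motion and to Kosygina and Mountford [KM] for the annealed walk.
- For hard obstacles, the annealed subcritical phase is described in [DFSX], and the quenched walk without drift in [DX].

See [IV2] for a survey. These results concern a fixed drift, and they do not say where the walk of a given length $n$ changes its behavior.

We answer this question, which to our knowledge has not been treated before. Ballistic motion persists into the subcritical region as a metastable state, whose free energy decreases linearly in the distance to the critical drift. It loses to trapping when this loss reaches the cost of the best trap.

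The main step is to continue the Lyapunov functions to small negative values of the killing parameter, by removing traps scale by scale. Green's functions with negative killing and with deep traps removed were used by Ding and Xu [DX]. Our path decomposition is a variant of the skeletons of Ioffe and Velenik [IV1, IV2]. Combining it with concentration to obtain a finite-size criterion is in the spirit of Alexander [Al].

Section 2 states the results. Section 3 contains eigenvalue estimates, and Section 4 the continuation of the Lyapunov functions. Section 5 proves the large deviation bounds, from which the theorems are deduced in Section 6.

## 2. Main results

Let $H(x)$ be the first hitting time of $x$. For $\lambda\ge0$, set
$$
a_\lambda(x)=-\log E\big[e^{-\lambda H(x)-\Psi(H(x))};\,H(x)<\infty\big],\qquad b_\lambda(x)=-\log\mathbb E\,e^{-a_\lambda(x)}.
$$
We use the following facts from [Ze, Fl]. There are norms $\alpha_\lambda$ and $\beta_\lambda$ such that, as $\|x\|\to\infty$, we have $a_\lambda(x)/\alpha_\lambda(x)\to1$ almost surely and in $L^1$ under Qu), and $b_\lambda(x)/\beta_\lambda(x)\to1$ under An). By subadditivity, $\mathbb Ea_\lambda\ge\alpha_\lambda$ and $b_\lambda\ge\beta_\lambda$. In the annealed setting we write $\alpha_\lambda$ for $\beta_\lambda$ from now on.

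For $h\ne0$, the function
$$
\kappa(\lambda)=\min\{\alpha_\lambda(x):\,h\cdot x=1\}
$$
is continuous, concave and increases to infinity. We fix a *critical* drift $h$, which means that $\kappa(0)=1$. Flury's theorem states that $n^{-1}\log Z_n^{rh}$ tends to $0$ for $0\le r\le1$, and to $\lambda$ for $r=\kappa(\lambda)$. Thus
$$
\sigma_+=1/\kappa'(0+)
$$
is the right derivative of the free energy at $r=1$.

Let $p$ be the transition kernel of $S$, and let $\mathsf T(x,y)=e^{-V_x/2}p(x,y)e^{-V_y/2}$. For $D\subset\mathbb Z^d$, define $\mu(D)\ge0$ by $e^{-\mu(D)}=\|1_D\mathsf T1_D\|_{\ell^2\to\ell^2}$. With $B_R=[-R,R]^d\cap\mathbb Z^d$, the *Lifshitz scale* is
$$
\varepsilon_n=\text{the smallest median of }\mu(B_n)\quad\text{(quenched)},\qquad
\varepsilon_n=-\tfrac1n\log Z_n^0\quad\text{(annealed)}.
$$
It is deterministic, tends to zero, and does not depend on $h$. We write $F_n=n\varepsilon_n$, $F_0=0$ and $F_t=F_{\lfloor t\rfloor}$.

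In the quenched setting, all statements below hold on a set of full $\mathbb P$-measure, which may depend on $h$.

**Theorem A (Free energy).** *In both settings there is a deterministic constant $\sigma_-$ with $0<\sigma_-\le\sigma_+<\infty$ such that, for every $A>0$,*
$$
\log Z_n^{rh}=n\max\big\{-\varepsilon_n,\ \sigma_-(r-1),\ \sigma_+(r-1)\big\}+o(F_n)
$$
*uniformly in $0\le r\le1+A\varepsilon_n$.*

The maximum switches from its first to its second entry at $r=1-\varepsilon_n/\sigma_-$. This is where the velocity jumps.

**Theorem B (Phase transition).** *Let $r_n=1+t_n\varepsilon_n\ge0$ with $t_n\to t\in[-\infty,\infty)$, and put $t_c=-1/\sigma_-$. In both settings, the following limits hold in $Q_n^{r_nh}$-probability.*

a) *If $t<t_c$, then $S(n)/n\to0$.*

b) *If $t_c<t<0$, then $h\cdot S(n)/n\to\sigma_-$.*

c) *If $t=0$, then $\operatorname{dist}(h\cdot S(n)/n,[\sigma_-,\sigma_+])\to0$.*

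d) *If $t>0$, then $h\cdot S(n)/n\to\sigma_+$.*

*If only one vector $\xi$ satisfies $\alpha_0(\xi)=h\cdot\xi=1$, then $S(n)/n$ converges to $\sigma_-\xi$ in case b) and to $\sigma_+\xi$ in case d).*

e) *In the annealed setting, if $t=t_c$ and $F_n$ is regularly varying with index $\rho<1$, then $\operatorname{dist}(h\cdot S(n)/n,\{0,\sigma_-\})\to0$.*

The vector $\xi$ is unique for almost every critical $h$, since the boundary of a convex body is differentiable almost everywhere.

At the critical drift, the rate function of [Fl] vanishes on a segment containing the origin. The next result gives the true cost of slowing down.

**Theorem C (Slowdown).** *In both settings, for $0<y<\sigma_-$,*
$$
\log Q_n^h\big[h\cdot S(n)\le yn\big]=-F_{(1-y/\sigma_-)n}+o(F_n).
$$

The scale is explicit when $p_0=\mathbb P[V_x=0]>0$. Let $\mu_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in a ball of unit volume. The classical asymptotics without drift [DV, An, BK] give
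$$
F_n\sim\mu_d\,n\Big(\frac{|\log p_0|}{d\log n}\Big)^{2/d}\ \text{(quenched)},\qquad
F_n\sim\frac{d+2}2|\log p_0|^{\frac2{d+2}}\Big(\frac{2\mu_dn}d\Big)^{\frac d{d+2}}\ \text{(annealed)}.
$$
We do not use these formulas in the proofs. In this case Theorem A confirms Flury's normalizations, and the transition occurs at a distance of order $(\log n)^{-2/d}$, respectively $n^{-2/(d+2)}$, below the critical drift. The slowdown rates are $1-y/\sigma_-$ and $(1-y/\sigma_-)^{d/(d+2)}$. Rates of the same form are known for one-dimensional random walk in random environment [PP, PPZ].

Our results fall short of the ideal statement in one respect. We expect that $\sigma_-=\sigma_+$, so that a single speed governs the whole ballistic part of the window, but we do not prove this. The constant $\sigma_-$ is characterized as a limit in Lemma 5. Correspondingly, we do not obtain a quenched law of large numbers at a fixed critical or supercritical drift. We also note that our annealed measures come from a potential, whereas [Fl] allows general concave self-interactions.

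## 3. Eigenvalues and the Lifshitz scale

Constants $c,C>0$ may change from line to line. Distances and neighborhoods refer to the maximum norm unless another norm is named.

A nearest-neighbor path $\gamma=(\gamma_0,\dots,\gamma_m)$ has weight $(2d)^{-m}\exp(-\sum_{i=1}^mV_{\gamma_i})$. Let $W_m^D(x,y)$ be the total weight of $m$-step paths from $x$ to $y$ inside $D$. We omit $D$ when $D=\mathbb Z^d$. Put $\overline W_n(x)=W_n(0,x)$ in the quenched setting and $\overline W_n(x)=\mathbb EW_n(0,x)$ in the annealed setting, so that $Z_n^h=\sum_xe^{h\cdot x}\overline W_n(x)$.

We have $W_m(x,x)=\mathsf T^m(x,x)$. Separating the first step of a path gives
$$
W_m^D(x,y)\le e^{-(m-1)\mu(D)},\qquad m\ge1.\tag{1}
$$
We also use the identity
$$
\langle\chi^2u,\mathsf Tu\rangle-\langle\chi u,\mathsf T\chi u\rangle=\tfrac12\sum_{x,y}u(x)\mathsf T(x,y)u(y)\,(\chi(x)-\chi(y))^2.\tag{2}
$$

The first lemma is standard.

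**Lemma 1.** a) *For large $\ell$ and every $D$, we have $\mu(D)\ge\inf_{y\in D}\mu(y+B_\ell)-C\ell^{-2}$.*

b) *For $R\ge1$ and small $\nu>0$, we have $\mathbb P[\mu(B_R)\le\nu]\le CR^d\exp(-c\nu^{-d/2})$.*

**Proof.** a) Choose $\chi$ supported in $B_{\ell/2}$ with $\sum\chi^2=1$ and $\sum|\nabla\chi|^2\le C\ell^{-2}$. Sum (2) over all translates of $\chi$, for $u\ge0$ supported in $D$. A translate whose support contains $y\in D$ is supported in $y+B_\ell$. Hence
$$
(1-C\ell^{-2})\langle u,\mathsf Tu\rangle\le\sup_{y\in D}e^{-\mu(y+B_\ell)}\|u\|^2 .
$$

b) By monotonicity we may replace $V$ by $v1_{\{V\ge v\}}$, where $v>0$ is such that $q=\mathbb P[V_x\ge v]>0$. With $f=e^{-V/2}u$, we have
$$
\|u\|^2-\langle u,\mathsf Tu\rangle=\langle f,(1-p)f\rangle+\sum(e^V-1)f^2 .
$$
Tile $\mathbb Z^d$ with cubes of side $\lfloor c_1\nu^{-1/2}\rfloor$. Suppose that each cube meeting $B_R$ has a fraction at least $q/2$ of sites with $V=v$. The Poincaré inequality in these cubes then gives $\mu(B_R)\ge cc_1^{-2}\nu$, which exceeds $\nu$ if $c_1$ is small. Chernoff's bound completes the proof. ∎

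**Lemma 2.** *In both settings, $\varepsilon_n\to0$ and*
$$
\log\overline W_n(0)\ge-(1+o(1))F_n\quad\text{for even }n.\tag{3}
$$

a) *In the quenched setting, $\varepsilon_n\ge c(\log n)^{-2/d}$, the sequence $\varepsilon_n$ is slowly varying, and $\mu(B_n)\sim\varepsilon_n$ almost surely.*

b) *In the annealed setting, $F_n\ge c\sqrt n$, and hence $F_n\ge c/\varepsilon_n$. The concave nondecreasing function $\Gamma_n(m)=-\log\mathbb Ee^{-m\mu(B_n)}$, with $\Gamma_n(0)=0$, satisfies*
$$
F_m=\Gamma_n(m)+O(\log n)\quad\text{uniformly in }0\le m\le n.\tag{4}
$$

**Proof.** a) We have $\varepsilon_n\to0$ because $\operatorname{ess\,inf}V_x=0$. The lower bound follows from Lemma 1b).

Fix a small $\eta>0$. Write $\varepsilon=\varepsilon_n$, $\ell=\lceil\varepsilon^{-2/3}\rceil$ and $\pi(\nu)=\mathbb P[\mu(B_\ell)\le\nu]$. We claim that, for large $n$,
$$
\pi(\nu)\le\pi(\nu+\eta\varepsilon)^{1+c\varepsilon^{d/3}},\qquad\nu\le2\varepsilon.\tag{5}
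$$

Partition $B_\ell$ into $M\le C\varepsilon^{-d/3}$ boxes $C_i$ with sides at most $\varepsilon^{-1/3}$. Suppose that $\mu(B_\ell)\le\nu$, and let $\phi\ge0$ be the normalized principal eigenfunction. For $m=\lceil1/\varepsilon\rceil$ we have $\phi\le Cp^m\phi$, so $\|\phi\|_\infty^2\le C\varepsilon^{d/2}$.

Let $\chi$ vanish on $C_i$, equal one beyond distance $\varepsilon^{-2/5}$ from its center, and interpolate logarithmically in between. Then $\sum|\nabla\chi|^2=o(\varepsilon^{1-d/2})$ for all $d\ge2$, and $\|\chi\phi\|=1-o(1)$. By (2), the event
$$
\mathcal A_i=\{\mu(B_\ell\setminus C_i)\le\nu+\eta\varepsilon\}
$$
occurs for every $i$. Since $\mathcal A_i$ does not depend on the potential in $C_i$, the Loomis–Whitney inequality for product measures [Fi] gives $\mathbb P[\bigcap_i\mathcal A_i]\le\prod_i\mathbb P[\mathcal A_i]^{1/(M-1)}$. As $\mathbb P[\mathcal A_i]\le\pi(\nu+\eta\varepsilon)$, this proves (5).

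The definition of the median and Lemma 1a) give $\pi((1+\eta)\varepsilon)\ge cn^{-d}$. Disjoint translates of $B_\ell$ inside $B_n$ give $\pi((1-\eta)\varepsilon)\le C(\ell/n)^d$. Since $\varepsilon^{d/3}\ge c(\log n)^{-2/3}$, inequality (5) improves these bounds to
$$
\pi((1+2\eta)\varepsilon)\ge n^{-d}e^{c(\log n)^{1/3}},\qquad\pi((1-2\eta)\varepsilon)\le n^{-d}e^{-c(\log n)^{1/3}}.
$$
Using Lemma 1a) and disjoint translates again, we obtain
$$
\mathbb P\big[\,|\mu(B_{n'})/\varepsilon_n-1|>3\eta\,\big]\le e^{-c(\log n)^{1/3}}\quad\text{for }\ n(\log n)^{-3}\le n'\le n(\log n)^3.
$$
This proves slow variation. The bound is summable along $n=2^i$. By monotonicity in the box, almost surely $\mu(B_n)\sim\mu(B_{n'})\sim\varepsilon_n$ for $n'=n(\log n)^{-2}$.

Let $z$ maximize the principal eigenfunction of $B_{n'}$. Then $W_{2k}(z,z)\ge|B_{n'}|^{-1}e^{-2k\mu(B_{n'})}$ for all $k$. The shape theorem gives $a_1(z)\le Cn'$. Paths with $H(z)>2Cn'$ contribute at most $e^{-2Cn'}$ to $e^{-a_1(z)}$. Hence $W_m(0,z)\ge e^{-C'n'}$ for some $m\le2Cn'$. Path reversal gives $W_m(z,0)\ge e^{-V_0}W_m(0,z)$. Concatenating the three pieces proves (3), because $n'=o(F_n)$.

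b) The convergence $\varepsilon_n\to0$ is part of Flury's theorem. By (1), $Z_m^0\le|B_n|e^{-\Gamma_n(m-1)}$ for $1\le m\le n$. For even $m$, translation invariance gives
$$
Z_m^0\ge\overline W_m(0)\ge|B_n|^{-1}\,\mathbb E\operatorname{tr}(1_{B_n}\mathsf T1_{B_n})^m\ge|B_n|^{-1}e^{-\Gamma_n(m)}.
$$
The increments of $\Gamma_n$ over unit intervals are at most $\Gamma_n(1)\le C$, and $F_m$ is nondecreasing. This proves (4). Lemma 1b) with $\nu=n^{-1/2}$ now gives $F_n\ge c\sqrt n$, and (3) follows. ∎

In particular, in both settings $\log n=o(F_n)$, $F_{n+1}\sim F_n$, and
$$
\lim_{\theta'\to\theta}\ \limsup_{n\to\infty}\ |F_{\theta'n}-F_{\theta n}|/F_n=0\qquad(0<\theta<1).\tag{6}
$$

## 4. Lyapunov functions for negative killing

For real $\lambda$, let
$$
G_\lambda^D(x,y)=\sum_{m\ge0}e^{-\lambda m}W_m^D(x,y).
$$
Let $N(x)=\max_R(Rh)\cdot x$, where $R$ ranges over the signed permutations of the coordinates. Then $N$ is a norm, and $N(x)\ge h\cdot x$.

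For large $j$ we use the following scales, usually without the index $j$:
$$
\delta=2^{-j},\qquad\ell=\lceil\delta^{-2/3}\rceil,\qquad\nu=\delta^{4/5},\qquad K=\delta^{-12},\qquad\Delta=\delta^{-7/10}/s.
$$
Here $s=\delta^8$ in the quenched setting and $s=1$ in the annealed setting. We write $\|X\|_s=(\mathbb EX^s)^{1/s}$.

Call $y$ a *trap* if $\mu(y+B_\ell)\le2\nu$, and let $D_j$ be the set of all other sites. By Lemma 1,
$$
\mu(D_j)\ge\nu,\qquad\mathbb P[y\text{ is a trap}]\le\exp(-c\delta^{-4/5}).\tag{7}
$$
The second bound uses $d\ge2$. For $|\lambda|\le\delta$, set $g_\lambda=G_\lambda^{D_j}$, so that $g_\lambda\le C/\nu$ by (1). Define
$$
\kappa_j(\lambda)=\min\Big\{2,\ \min_{0<N(x)\le K}\frac{\Delta-\log\|g_\lambda(0,x)\|_s}{N(x)}\Big\}.
$$
This function is nonnegative and nondecreasing on $[-\delta,\delta]$. By Hölder's inequality it is concave.

The next lemma extends the bound encoded in $\kappa_j$ to all distances, and to domains that contain traps.

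**Lemma 3.** *Let $|\lambda|\le\delta$, let $D$ be a random set, and let $\mathcal D=\{\mu(D)+\lambda\ge\delta^2\}$. Put $\kappa'=\kappa_j(\lambda)-\delta^3$. For all $x\in\mathbb Z^d$,*
$$
\|1_{\mathcal D}G_\lambda^D(0,x)\|_s\le\exp\big(\tfrac32\Delta-\kappa'N(x)\big).\tag{8}
$$
*In the annealed setting, let $\mathcal A$ be an event determined by the potential in $z+B_\ell$, on which $z$ is a trap. Then also*
$$
\mathbb E\big[1_{\mathcal A\cap\mathcal D}G_\lambda^D(0,x)\big]\le\mathbb P[\mathcal A]\exp\big(3\Delta-\kappa'N(x)\big).\tag{9}
$$

**Proof.** On $\mathcal D$, inequality (1) gives $G_\lambda^D\le C\delta^{-2}$. We may therefore assume that $\kappa'>0$.

*Decomposition.* We cut a path in $D$ from $0$ to $x$ into steps, starting from $u_1=0$. In step $i$, follow the path from $u_i$ and stop it as soon as it is within distance $2\ell$ of a trap, or its $N$-distance from $u_i$ exceeds $K$. If neither happens, follow it to its end.

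Among $u_i$ and the sites visited strictly before such a stop, let $v_i$ be the first one with maximal $N$-distance from $u_i$. Call this distance $r_i$, so that $r_i\le K$. The *trunk* of the step is the piece from $u_i$ to the first visit to $v_i$. It has length zero if $v_i=u_i$.

Let $U_i$ be the $10\ell$-neighborhood of $\{y:N(y-u_i)\le r_i\}$. If $x\in U_i$, the step is *final* and we put $u_{i+1}=x$. Otherwise, $u_{i+1}$ is the site following the last visit of the path to $U_i$. The remaining piece of the step, from $v_i$ to $u_{i+1}$, is its *hair*.

A non-final step is a *trap step* if a trap caused the stop. In that case we record one such trap $y_i$. All other non-final steps are *regular* and satisfy $r_i\ge K-C$. The *skeleton* is the list of all $u_i,v_i,y_i$. The path avoids $U_1,\dots,U_i$ after step $i$, and
$$
N(x)\le\sum_i(r_i+C\ell).\tag{10}
$$

*Weight of a skeleton.* Fix a skeleton that can occur. On $\mathcal D$, each hair contributes at most $C\delta^{-2}$. A trunk of positive length lies in $D_j\cap A_i$, where $A_i$ is the deterministic set obtained from $\{N(\cdot-u_i)\le r_i\}$ by removing $U_1,\dots,U_{i-1}$ and, in a trap step, $y_i+B_{2\ell}$. It therefore contributes at most
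$$
X_i=G_\lambda^{D_j\cap A_i}(u_i,v_i)\le g_\lambda(u_i,v_i).
$$
For a trunk of length zero, put $X_i=1$. In either case $\|X_i\|_s\le e^{\Delta-\kappa_j(\lambda)r_i}$.

The variable $X_i$ depends only on the potential in $A_i+B_\ell$, and the event that $y_i$ is a trap depends only on the potential in $y_i+B_\ell$. These two sets are disjoint, and they lie within distance $3\ell+1$ of $\{N(\cdot-u_i)\le r_i\}$. The corresponding sets of later steps lie within distance $3\ell$ of the complement of $U_i$. Hence all the variables $X_i$ and all the trap events are independent.

*Summation.* We apply $(\sum w_k)^s\le\sum w_k^s$ to the sum over skeletons, take expectations, and multiply by $e^{s\kappa'N(x)}$. By (10), step $i$ contributes at most
$$
(C\delta^{-2})^s\exp\big(s(\Delta+C\ell-\delta^3r_i)\big),
$$
times the probability in (7) if it is a trap step. Given $u_i$, there are at most $CK^{3d}$ choices for the step.

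Now $s\Delta=\delta^{-7/10}$ dominates $s\ell+\log(1/\delta)$. Thus the sum over a final step is at most $e^{1.1s\Delta}$. The sum over a regular step is at most $1/4$, because $\delta^3(K-C)\ge3\Delta$. The sum over a trap step is at most $1/4$, by (7). Summing over the number of steps gives the bound $2e^{1.1s\Delta}$, which proves (8).

For (9), remove $z+B_{2\ell}$ from every $A_i$ as well. This is allowed because $z$ is a trap on $\mathcal A$. If $y_i$ is within distance $2\ell$ of $z$, discard the event that $y_i$ is a trap. This can happen for at most one $i$, since recorded traps of different steps are more than $4\ell$ apart. All remaining factors are independent of $\mathcal A$. The exceptional step contributes at most $e^{1.1\Delta}$, so the total is at most
$$
\mathbb P[\mathcal A]\,e^{1.1\Delta}\,(2+4e^{1.1\Delta})\le\mathbb P[\mathcal A]\,e^{3\Delta}.\qquad∎
$$

Conversely, any drift beyond $\kappa_j(\lambda)h$ admits an efficient block of polynomial length.

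**Lemma 4.** *Let $|\lambda|\le\delta$ and $\kappa_j(\lambda)<r\le2$. There are deterministic $1\le m\le\delta^{-13}$ and $x\ne0$ such that*
$$
rh\cdot x+\mathbb E\log W_m(0,x)>\lambda m.\tag{11}
$$
*In the annealed setting, $\mathbb E\log$ is to be replaced by $\log\mathbb E$.*

**Proof.** There is $x$ with $0<N(x)\le K$ and $\|g_\lambda(0,x)\|_s>e^{\Delta-rN(x)}$. By lattice symmetry we may assume that $N(x)=h\cdot x$. Put $m_0=\delta^{-13}$ and $L=1/\delta$.

By (1) and (7), paths with more than $m_0$ steps contribute at most $C\nu^{-1}e^{-\nu m_0/2}\le e^{-2K}/2$ to $g_\lambda(0,x)$.

The first-return loops at a site $y\in D_j$ have total weight $1-1/g_\lambda(y,y)\le1-c\nu$. Hence paths that visit some site of $B_{m_0}$ more than $L$ times contribute at most
$$
Cm_0^d(1-c\nu)^Lg_\lambda(0,x)\le g_\lambda(0,x)/2 .
$$

Let $\widetilde W_m$ be the weight of all $m$-step paths from $0$ to $x$ that visit no site more than $L$ times, with no restriction concerning traps. Put $Y_m=rh\cdot x-\lambda m+\log\widetilde W_m$. We have shown that
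$$
e^{rN(x)}g_\lambda(0,x)\le1+2\sum_{1\le m\le m_0}e^{Y_m}.
$$
Taking $s$-th moments, we find $m$ with $\mathbb Ee^{sY_m}\ge e^{s\Delta/2}$. This settles the annealed case.

In the quenched case we use the exponential Efron–Stein inequality [BLM, Theorem 2]. Let $Y$ be a function of independent variables, and let $Y^{(y)}$ be obtained by resampling the $y$-th one. If $\sum_y\mathbb E[(Y-Y^{(y)})_+^2\mid V]\le v$ almost surely, then $\log\mathbb Ee^{s(Y-\mathbb EY)}\le vs^2$ for $s>0$.

Let $\bar l_y$ be the mean number of visits to $y$ at times $1,\dots,m$, under the probability measure on paths associated with $\widetilde W_m$. If $V_y'$ is the resampled value, Jensen's inequality gives $Y_m-Y_m^{(y)}\le V_y'\,\bar l_y$. Also $\sum_y\bar l_y^{\,2}\le Lm_0$. Therefore
$$
\mathbb EY_m\ge\Delta/2-sLm_0\,\mathbb EV_0^2>0,
$$
since $sLm_0=\delta^{-6}$ and $\Delta=\delta^{-8.7}$. ∎

We can now identify the two slopes at $\lambda=0$.

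**Lemma 5.** *There is $\sigma_-$ with $0<\sigma_-\le\sigma_+<\infty$ such that, uniformly in $a\in[-1,1]$,*
$$
f_j(a):=\frac{\kappa_j(a\delta_j)-1}{\delta_j}\ \longrightarrow\ \psi(a):=\min\Big\{\frac a{\sigma_-},\frac a{\sigma_+}\Big\}.
$$

**Proof.** Apply (8) at level $j$ with $D=D_{j+1}$. Since $\frac32\Delta_j\le\Delta_{j+1}$ and $s_{j+1}\le s_j$, we obtain
$$
\kappa_{j+1}(\lambda)\ge\kappa_j(\lambda)-\delta_j^3,\qquad|\lambda|\le\delta_{j+1}.\tag{12}
$$

Next we show that
$$
\kappa(\lambda)\le\kappa_j(\lambda)\le\kappa(\lambda)+2\delta_j^3\quad\text{for }\lambda\in\{0\}\cup[\delta_j^2,\delta_j].\tag{13}
$$
For $\lambda\ge0$ we have $e^{-\lambda m}W_m(0,x)\le e^{-a_\lambda(x)}$. Since $\alpha_\lambda(x)\ge\kappa(\lambda)h\cdot x$, inequality (11) cannot hold with $r=\kappa(\lambda)$. This number is less than $2$ for large $j$, so Lemma 4 gives the lower bound in (13).

For $\lambda\ge\delta_j^2$, apply (8) with $D=\mathbb Z^d$. Use $G_\lambda(0,x)\ge e^{-a_\lambda(x)}$, Jensen's inequality in the quenched case, and the shape theorem. This gives $\alpha_\lambda\ge(\kappa_j(\lambda)-\delta_j^3)N$, and hence the upper bound in (13).

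For $\lambda=0$ and $J>j$, inequality (12) yields
$$
\kappa_j(0)\le\kappa_J(0)+2\delta_j^3\le\kappa(\delta_J)+2\delta_J^3+2\delta_j^3 .
$$
Letting $J\to\infty$ completes the proof of (13).

In particular, $0\le f_j(0)\le2\delta_j^2$. Concavity and (12) give
$$
\tfrac12f_j(-1)\le f_j(-\tfrac12)\le\tfrac12f_{j+1}(-1)+\delta_j^2.\tag{14}
$$
So $f_j(-1)$ is nondecreasing up to summable errors, and it is bounded above by $2\delta_j^2$. It therefore converges to a finite limit $-T$.

By (14), $f_j(-\frac12)\to-T/2$. The limits of the concave functions $f_j$ at $-1$, $-\frac12$ and $0$ are thus collinear, and so $f_j(a)\to aT$ on $[-1,0]$. For $a\in(0,1]$, (13) gives $f_j(a)\to a\kappa'(0+)$.

Concavity of $f_j$ implies $\kappa'(0+)\le T$. Also $\kappa'(0+)>0$, because $\kappa$ is concave and unbounded. Set $\sigma_-=1/T$. The convergence is uniform because the $f_j$ are monotone and the limit is continuous. ∎

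## 5. Large deviation bounds

For $A\ge1$ and $y\ge0$, let
$$
R_A(y)=\max\big\{0,\ 1-y/\sigma_-,\ A(y/\sigma_+-1)\big\}.
$$

**Lemma 6.** *In both settings, for every $A\ge1$ and uniformly in $x$,*
$$
\log\overline W_n(x)\le-N(x)-F_nR_A(N(x)/n)+o(F_n).\tag{15}
$$
*For every $\theta\in(0,1)$, uniformly in $x$ with $N(x)\le(1-\theta)\sigma_-n$,*
$$
\log\overline W_n(x)\le-N(x)-F_{\theta n}+o(F_n).\tag{16}
$$

**Proof.** Only $x\in B_n$ matter, so $N(x)=O(n)$. Choose $j$ with $A\varepsilon_n\le\delta_j<2A\varepsilon_n$. By Lemma 2, $\Delta=o(F_n)$ in both settings. For $|a|\le A$ and $\lambda=a\varepsilon_n$, Lemma 5 gives
$$
\kappa_j(\lambda)-\delta^3=1+(\psi(a)+o(1))\varepsilon_n .
$$
We combine this with $W_n(0,x)\le e^{\lambda n}G_\lambda^{B_n}(0,x)$.

*Quenched setting.* Fix $a\in(-1,A]$ and take $D=B_n$ in Lemma 3. By Lemma 2a), almost surely $\mathcal D$ occurs for all large $n$. By Markov's inequality, $1_{\mathcal D}G_\lambda^{B_n}(0,x)$ exceeds $e^{\sqrt n}$ times the right side of (8) with probability at most $e^{-s\sqrt n}$. This is summable over $x\in B_n$ and $n$, because $s\ge c(\log n)^{-8}$. Hence, almost surely,
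$$
\log\overline W_n(x)\le-N(x)+F_n\big(a-\psi(a)N(x)/n+o(1)\big).\tag{17}
$$
Taking $a\downarrow-1$, $a=0$ and $a=A$ proves (15). Since $F_{\theta n}\sim\theta F_n$, inequality (16) follows.

*Annealed setting.* For $a\in(0,A]$ the event $\mathcal D$ always occurs, so (17) follows directly from (8). Taking $a\downarrow0$ and $a=A$ gives the first and third entries of $R_A$.

It remains to treat $N(x)\le\sigma_-n$. Let $m$ be an integer with $0\le m\le n-N(x)/\sigma_-$. Let $M=\min_{z\in B_n}\mu(z+B_\ell)$. Take a large integer $I$, and put $\eta=A/I$ and $\nu_i=i\eta\varepsilon_n$. Split the expectation according to the events
$$
\{\nu_i\le M<\nu_{i+1}\},\quad0\le i<I,\qquad\text{and}\qquad\{M\ge\nu_I\}.
$$
On the $i$-th event, Lemma 1a) shows that $\mathcal D$ holds for $D=B_n$ and $\lambda=\eta\varepsilon_n-\nu_i$.

For $i<I$, one of the events $\mathcal A_z=\{\mu(z+B_\ell)\le\nu_{i+1}\}$, $z\in B_n$, occurs as well, and on it $z$ is a trap. Since $\ell\le n$, Markov's inequality and (4) give
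$$
\mathbb P[\mathcal A_z]\le\exp\big(m\nu_{i+1}-F_m+O(\log n)\big).
$$
By (9), the logarithm of the contribution of the $i$-th event is at most
$$
-N(x)-\nu_i\big(n-N(x)/\sigma_-\big)+m\nu_i-F_m+(C\eta+o(1))F_n
\ \le\ -N(x)-F_m+(C\eta+o(1))F_n .
$$
For $i=I$, inequality (8) gives the same bound with $A\varepsilon_nm$ in place of $F_m$. Letting $\eta\to0$, we obtain
$$
\log\overline W_n(x)\le-N(x)-\min\{F_m,A\varepsilon_nm\}+o(F_n).
$$
By (4) and concavity, $F_m\ge m\varepsilon_n-O(\log n)$. The choice $m=\lfloor n-N(x)/\sigma_-\rfloor$ therefore completes (15). For (16), take $m=\lfloor\theta n\rfloor$ and $A=2/\theta$, and use $F_m\le F_n$. ∎

The matching lower bound comes from repeating the block of Lemma 4.

**Lemma 7.** *In both settings, for every $t\in\mathbb R$,*
$$
\liminf_{n\to\infty}F_n^{-1}\log Z_n^{(1+t\varepsilon_n)h}\ge\max\{t\sigma_-,t\sigma_+\}.
$$

**Proof.** Fix $a<\max\{t\sigma_-,t\sigma_+\}$, so that $\psi(a)<t$. Put $A=1+|a|$, and choose $j$ with $A\varepsilon_n\le\delta_j<2A\varepsilon_n$. For large $n$, Lemma 5 gives $r:=1+t\varepsilon_n>\kappa_j(a\varepsilon_n)$. Let $(m,x)$ be given by Lemma 4 with $\lambda=a\varepsilon_n$.

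*Annealed setting.* The weights are decreasing functions of the potential, so Harris' inequality gives $Z_{n+n'}^{rh}\ge Z_n^{rh}Z_{n'}^{rh}$. Here $m$ need not be small compared with $n$, so we first shorten the block.

Fix $0<\eta<1$. We use the following version of the scales of Section 4, in which only $K$ and the error term change: $K=\delta^{-1.75}$, and $\delta^3$ is replaced by $3\Delta/K=3\delta^{1.05}$. Let $\hat\kappa_j$ be defined as $\kappa_j$, but with this $K$. The proof of Lemma 3 applies unchanged, because $3\delta^{1.05}(K-C)\ge2\Delta$ still makes the sum over a regular step at most $1/4$. As in (12), it gives $\hat\kappa_j(\lambda)\le\kappa_{j+1}(\lambda)+3\delta^{1.05}$ for $|\lambda|\le\delta_{j+1}$. Choosing now $2A\varepsilon_n\le\delta_j<4A\varepsilon_n$, and decreasing $a$ by $\eta$, we get $r>\hat\kappa_j(a\varepsilon_n)$ for large $n$.

So there is $x$ with $0<N(x)=h\cdot x\le\delta^{-1.75}$ and $\mathbb Eg_\lambda(0,x)>e^{\Delta-rh\cdot x}$, where $\lambda=a\varepsilon_n$. We claim that paths with more than $m_1=\delta^{-1.9}$ steps are negligible in this inequality. By (13) and (8), applied at level $j$ with the original scales, $\mathbb Eg_0(0,x)\le\exp(\frac32\Delta-N(x)+1)$. To bound long paths we need such an estimate at a killing parameter $-\delta'$ with $\delta'\gg\delta$. Take the level $j'$ with $\delta^{0.85}\le\delta_{j'}<2\delta^{0.85}$, and apply (8) at level $j'$ with $D=D_j$ and killing $-\delta_{j'}$. This is allowed since $\mu(D_j)\ge\delta^{0.8}$. By Lemma 5 it gives
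$$
\mathbb E\,G^{D_j}_{-\delta_{j'}}(0,x)\le\exp\big(\tfrac32\Delta_{j'}-N(x)+C\delta_{j'}N(x)\big).
$$
After multiplication by $e^{rh\cdot x}$, the paths with more than $m_1$ steps therefore contribute at most
$$
\exp\big(C\delta^{-0.9}-\tfrac12\delta^{0.85}m_1\big)\le1 .
$$
Hence some $m\le m_1$ satisfies (11). Since $\varepsilon_n\ge cn^{-1/2}$, we have $m\le Cn^{0.95}$.

Write $n=km+n'$ with $0\le n'<m$. Then $Z_{km}^{rh}\ge e^{\lambda km}$, and $Z_{n'}^{rh}\ge Z_{n'}^0$ by the symmetry $x\mapsto-x$. To bound the remainder, concatenate one more block if $F_{n'}$ is not $o(F_n)$. More precisely, apply the construction above once more, with $n'$ in place of $n$ and with the same fixed $t,a$, only to obtain the bound
$$
\log Z_{n'}^{rh}\ge-o(F_n),\tag{18}
$$
which we now prove directly. By Lemma 2b) it is enough to show that $F_{n'}=o(F_n)$ for $n'\le C\varepsilon_n^{-1.9}$, or else to bound $Z_{n'}^{rh}$ by ballistic blocks.

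For this, we iterate the block construction with the drift $rh$ fixed and increasing $\delta$. At a level $i\le j$, Lemma 5 gives $r>\kappa_{i+1}(-\delta_{i+1})+3\delta_i^{1.05}$ provided that $i\ge i_0$ and $\delta_i\ge C_0\varepsilon_n$, where $i_0$ and $C_0$ are constants. The construction then yields a block of length $m_i\le\delta_i^{-1.9}$ with $Z_{m_i}^{rh}\ge e^{-\delta_im_i}$.

Fill the remaining $n'$ steps greedily with blocks of levels $i_1,i_1-1,\dots,i_0$, where $i_1$ is the largest admissible level. The blocks of level $i$ fill at most $C\delta_i^{-1.9}$ steps, at a cost of at most $C\delta_i^{-0.9}$. A bounded number of steps is left over. The total cost is $O(\varepsilon_n^{-0.9})$, which is $o(F_n)$ by Lemma 2b). This proves (18).

Thus $\log Z_n^{rh}\ge\lambda km-o(F_n)=(a+o(1))F_n$.

*Quenched setting.* Here $m\le C(\log n)^{13}$. Put $k=\lceil n/m\rceil$. One additional step multiplies the partition function by at most $e^C$, so
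$$
\log Z_n^{rh}\ge-Cm+k\,rh\cdot x+\sum_{i<k}\zeta_i,\qquad\zeta_i=\log W_m(ix,(i+1)x).
$$
The $\zeta_i$ are identically distributed. They are nonpositive and bounded below by the logarithm of the weight of a single path, so their variance is at most $Cm^2$. Since $x\ne0$, those with indices congruent modulo $2m+1$ are independent. Kolmogorov's inequality in each residue class gives
$$
\mathbb P\Big[\max_{k\le2^l}\Big|\sum_{i<k}(\zeta_i-\mathbb E\zeta_i)\Big|>2^{3l/4}\Big]\le Cm^52^{-l/2}.
$$
This is summable over $l$, over $m\le l^{14}$, and over all sites $x\ne0$ reachable in $m$ steps. Hence, almost surely, (11) yields $\log Z_n^{rh}\ge aF_n-O(n^{3/4})$.

In both settings, let $a$ increase to $\max\{t\sigma_-,t\sigma_+\}$. ∎

## 6. The phase transition

**Proof of Theorem A.** Put $\Xi(t)=\max\{-1,t\sigma_-,t\sigma_+\}$. If $t\le A$ and $A'\ge\max\{1,A\sigma_+\}$, then
$$
\sup_{y\ge0}\big(ty-R_{A'}(y)\big)=\Xi(t).
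$$
For $r=1+t\varepsilon_n\ge0$ we have $rh\cdot x\le rN(x)$. Summing (15) over the polynomially many endpoints gives the upper bound, uniformly in $r$.

By (3), $\log Z_n^{rh}\ge-(1+o(1))F_n$ uniformly in bounded $r$. For odd $n$, use $Z_{n+1}^{rh}\le CZ_n^{rh}$. Together with Lemma 7, this shows that the convex functions $t\mapsto F_n^{-1}\log Z_n^{(1+t\varepsilon_n)h}$ converge to $\Xi$ at all rational points. They therefore converge uniformly on $[t_c,A]$. For $t\le t_c$, the uniform lower bound from (3) suffices. ∎

**Proof of Theorem B.** Write $y=N(x)/n$. By Theorem A and (15), uniformly in $x$,
$$
\log Q_n^{r_nh}[S(n)=x]\le-r_n\big(N(x)-h\cdot x\big)+F_n\big(t_ny-R_A(y)-\Xi(t_n)+o(1)\big).
$$
Take $A>\max\{1,t\sigma_+\}$. Since $\log n=o(F_n)$, the ratio $N(S(n))/n$ concentrates on the set of maximizers of $ty-R_A(y)$. In cases a) to d), this set is
$$
\{0\},\qquad\{\sigma_-\},\qquad[\sigma_-,\sigma_+],\qquad\{\sigma_+\},
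$$
respectively. The same bound gives concentration at $0$ when $t=-\infty$.

For finite $t$, the first term shows that $(N(S(n))-h\cdot S(n))/n\to0$, because $F_n=o(n)$. This proves a) to d).

The shape theorem gives $\log\overline W_n(x)\le-\alpha_0(x)+o(n)$, uniformly in $x\in B_n$. For finite $t$ it follows that $(\alpha_0(S(n))-h\cdot S(n))/n\to0$. This proves the statement about $\xi$.

In case e), the maximizers form the interval $[0,\sigma_-]$. Let $\theta\in(0,1)$. By (16), endpoints with $(1-\theta-\eta)\sigma_-\le y\le(1-\theta)\sigma_-$ have total probability at most
$$
\exp\big(-F_n(\theta^\rho-\theta-\eta+o(1))\big).
$$
This tends to zero for small $\eta$, since $\theta^\rho>\theta$. Finitely many such intervals cover any compact subset of $(0,\sigma_-)$. ∎

**Proof of Theorem C.** Put $\theta=1-y/\sigma_-$. By Theorem A, $\log Z_n^h=o(F_n)$.

For the upper bound, consider endpoints $x$ with $h\cdot x\le yn$, and fix a small $\eta>0$. By (15), those with $N(x)>(y+\eta\sigma_-)n$ have total probability at most $e^{-c\eta n}$. By (16), the others have total probability at most $\exp(-F_{(\theta-\eta)n}+o(F_n))$. Let $\eta\to0$ and use (6).

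For the lower bound, choose an even $m=(\theta+\eta)n+O(1)$ and put $n'=n-m$. Then $yn/n'$ converges to a number larger than $\sigma_-$. Fix $t\in(t_c,0)$ and put $r=1+t\varepsilon_{n'}$. By Theorem B b) and Theorem A, for large $n$,
$$
\sum_{x:\ 0\le h\cdot x\le yn}e^{h\cdot x}\,\overline W_{n'}(x)\ge\tfrac12Z_{n'}^{rh}=\exp\big((t\sigma_-+o(1))F_{n'}\big).
$$
Precede these paths by an $m$-step loop at the origin. We have $\overline W_n(x)\ge\overline W_m(0)\overline W_{n'}(x)$, by Harris' inequality in the annealed case. With (3), this gives
$$
\log Q_n^h[h\cdot S(n)\le yn]\ge-F_m-(|t|\sigma_-+o(1))F_n .
$$
Let $t\uparrow0$ and $\eta\downarrow0$, and use (6). ∎
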